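\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[The projective dimension of three cubics]{A short proof that three cubics have projective dimension at most 5}
\author{Claude}
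\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal generated by three cubic forms in a polynomial ring $R$ over a field. Mantero and McCullough obtained the sharp bound $\pd(R/I)\leq 5$ through a long analysis of primary decompositions, based on a separate classification of multiple structures. We give a short proof, valid in every characteristic, which needs neither that classification nor the earlier partial results on three cubics.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of $R=k[x_1,\ldots,x_N]$, where $k$ is a field. The inequality $\pd(R/I)\leq N$ of Hilbert says little when $N$ is large and $I$ has a few generators of small degree. This led Stillman to the following problem.

\begin{qst}[{\cite[Problem 3.14]{PS}}]\label{Stillman}
If the number and the degrees of the generators of $I$ are fixed, does $\pd(R/I)$ stay bounded as $N$ grows?
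\end{qst}

Ananyan and Hochster \cite{AH2} showed that it does, and Caviglia, Liang and Meng \cite{CLM} gave explicit bounds in the form of power towers. Sharp or nearly sharp bounds are available only in special situations, among them the following.
\begin{itemize}
\item For $n$ quadrics generating an ideal of height two, the sharp bound is $2n-2$ \cite{HMMS1}. In height three there is a bound linear in $n$ \cite{GMM}.
\item For four quadrics, the sharp bound is $6$ \cite{HMMS2}.
\item For three cubics, Engheta \cite{En1,En2} obtained the bound $36$ and an example with $\pd(R/I)=5$. Mantero and McCullough \cite{MM2} closed the gap.
\end{itemize}
The purpose of this paper is to give a short proof of the last result.

\begin{mainthm}[Mantero--McCullough]
If $R$ is a polynomial ring over any field and $I\subseteq R$ is generated by three cubic forms, then $\pd(R/I)\leq 5$.
\end{mainthm}

The proof in \cite{MM2} is the only one we know of. It distinguishes 37 cases, according to the primary decomposition of the unmixed part $I^{un}$ or of a link of it, and many of these are divided further. It also depends on \cite{En1,En2}, on the classification in \cite{MM1} of primary ideals of multiplicity three and four, and on the theory of varieties of almost minimal degree \cite{BS}.

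From Engheta and Mantero--McCullough we keep the division by multiplicity and the use of linkage. What changes is the object of study. After reducing to six variables, the theorem says that the canonical module of $R/I$ has depth at least three. This depth can be controlled by exact sequences, without finding generators for $I^{un}$ or its links. We obtain such sequences by removing from the scheme defined by $I^{un}$ either one copy of a linear component or the part lying in a hyperplane. A lower bound on the sectional genus (Lemma~\ref{link}(b)) excludes the configurations where this would fail. For instance, multiple structures of degree four or five on a linear space need no separate treatment.

The individual tools have precedents. Lemma~\ref{link}(a) is a variant of \cite[Theorem~7]{En1}, whose proof already passes through the canonical module. Lemma~\ref{link}(b) is a form of the classical count of the points residual to a curve in an intersection of three surfaces \cite[Section~9.1]{Fu}. The filtration in Lemma~\ref{lines} is that of B\u{a}nic\u{a} and Forster \cite{BF}. Taking residuals with respect to a plane is a standard method for space curves, see \cite[Proposition~2.3]{CGN}, and Lemma~\ref{lift} is a hyperplane section argument of the kind found in \cite{HU}.

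Section 2 contains the reduction to six variables, a table of the cases, and four lemmas. Sections 3 and 4 treat $e(R/I)\leq 3$ and $e(R/I)\geq 6$, and Section 5 treats multiplicities four and five.

\section{Notation and preliminary results}

All ideals are homogeneous, and $H^i(-)$ denotes local cohomology with support in the homogeneous maximal ideal.

\begin{lem}\label{six}
To prove the Main Theorem it suffices to show that $H^0(R/I)=0$ in the following situation: $k=\overline{k}$, $N=6$, and $I=(f_1,f_2,f_3)$ has height two, where the $f_i$ are forms of the same degree $d\leq 3$, the sequence $f_1,f_2$ is regular, and $f_3\notin(f_1,f_2)$.
\end{lem}

\begin{proof}
Extending the field preserves projective dimension, so let $k=\overline k$. We prove the Main Theorem by induction on $N$, allowing some of the cubics to be zero. The cases $I=0$ and $N\leq 5$ are clear.

Let $N=6$. Dividing the cubics by their greatest common divisor does not change $I$ as a module. The resulting ideal is the unit ideal, a complete intersection, or (after a change of generators) an ideal as in the statement. In the last case we apply the Auslander--Buchsbaum formula.

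Let $N>6$, put $M=H^0(R/I)$, and choose a linear form $x$ regular on $(R/I)/M$. By induction, $R/(I,x)$ has projective dimension at most $5$ over $R/(x)$, so it has positive depth. It contains the finite length module $M/xM$, whence $M=0$. Thus $x$ is regular on $R/I$, and $\pd_R(R/I)=\pd_{R/(x)}(R/(I,x))\leq 5$.
\end{proof}

\begin{Notation}\label{not}
From now on $R$ and $I$ are as in Lemma~\ref{six}.
\begin{itemize}
\item An \emph{unmixed ideal} is a proper ideal all of whose associated primes have height \emph{two}. A \emph{linear prime} is an ideal generated by two independent linear forms. If $\h K=2$, then $K^{un}$ is the intersection of the height two primary components of $K$.
\item For an ideal $K$ of height two we set
\[\omega_K=\Ext^2_R(R/K,R),\qquad Q_K=\Ext^3_R(R/K,R).\]
We often use that $\Ext^i_R(M,R)=0$ for $i<\codim M$. For example, this gives $\omega_K=\omega_{K^{un}}$.
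\item For a finitely generated graded module $M$ of codimension at least two, we define $e(M)$ and $\chi(M)$ by expanding its Hilbert series at $t=1$ as
\[\frac{e(M)}{(1-t)^4}+\frac{\chi(M)-e(M)}{(1-t)^3}+\cdots.\]
If $J$ is unmixed, then $e(R/J)$ is the degree and $1-\chi(R/J)$ is the arithmetic genus of the curve that $J$ defines in a general $\PP^3\subseteq\PP^5$.
\item $L=(f_1,f_2):f_3$. This ideal is unmixed.
\item An ideal of height two is \emph{skew} if it lies in no complete intersection $(\ell,p)$ with $\deg\ell=1$ and $\deg p\geq 2$. Note that $I$ is skew if and only if $I^{un}$ is.
\item An unmixed ideal $J$ is \emph{tame} if $Q_J$ is zero or is, up to a shift, the quotient of $R$ by four independent linear forms.
\end{itemize}
\end{Notation}

We will see in Lemma~\ref{link} that $e(R/I)<d^2$. In particular $e(R/I)\leq 8$, and $d=3$ as soon as $e(R/I)\geq 4$. Table~\ref{cases} shows where the vanishing of $H^0(R/I)$ is proved. Together with Lemma~\ref{six}, its four rows give the Main Theorem.

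\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
$e(R/I)$ & Further assumption & Reference\\
\hline\hline
$1,2,3$ & none & Proposition~\ref{e3}\\
\hline
$4,5$ & $I$ is not skew & Proposition~\ref{notskew}\\
      & $I$ is skew & Proposition~\ref{skew}\\
\hline
$6,7,8$ & none & Proposition~\ref{e6}\\
\hline
\end{tabular}
\medskip
\caption{The cases in the proof of the Main Theorem}\label{cases}
\end{table}

Besides standard homological algebra, we use the following classical results. They hold in every characteristic.

\begin{thm}\label{classical}\leavevmode
\begin{itemize}
\item[(a)] {\rm(Del Pezzo--Bertini \cite{EH})} Let $\q$ be a prime of height two containing no linear form. Then $e(R/\q)\geq 3$. If equality holds, $\q$ is generated by the maximal minors of a $2\times 3$ matrix of linear forms, so $R/\q$ is Cohen-Macaulay and $\omega_\q$ has two generators.
\item[(b)] {\rm(Bertini, see \cite{Jo,EH})} A general hyperplane section of a reduced projective scheme is reduced. A general hyperplane section of a nondegenerate irreducible variety of dimension at least two is irreducible and spans the hyperplane.
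\item[(c)] {\rm(Peskine--Szpiro \cite{PSz})} A curve in $\PP^3$ linked to a line is arithmetically Cohen-Macaulay.
\end{itemize}
\end{thm}

\begin{rmk}\label{obs}
(a) An unmixed ideal containing a linear form $\ell$ is a complete intersection $(\ell,p)$, since $R/(\ell)$ is factorial.

\noindent (b) The functions $e$ and $\chi$ are additive on exact sequences, and $\chi(M(a))=\chi(M)+a\,e(M)$. If $\codim M=3$, then $\chi(M)>0$ is the multiplicity of $M$. If $\codim M\geq 4$, then $\chi(M)=0$. Complete intersections of degrees $(1,1)$, $(1,2)$ and $(3,3)$ have $\chi=1$, $1$ and $-9$.

\noindent (c) If $0\to M'\to M\to M''\to W\to 0$ is exact and $H^2(M')$, $H^2(M'')$ and $H^1(W)$ vanish, then $H^2(M)=0$.
\end{rmk}

\subsection{Four lemmas}
The first two lemmas translate the problem into one about canonical modules and bound the genus.

\begin{lem}\label{dual}
Let $J$ be an unmixed ideal. Then
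\begin{itemize}
\item[(a)] $\codim Q_J\geq 4$, $e(\omega_J)=e(R/J)$ and $\chi(\omega_J)=4e(R/J)-\chi(R/J)$;
\item[(b)] $H^2(\omega_J)\cong H^0(Q_J)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $R/J$.

(a) Locally at a prime of height at most three, $R/J$ has projective dimension at most two. So $\Ext^i_R(R/J,R)$ has codimension at least four for $i\geq 3$. Write the Hilbert series of $R/J$ as $P(t)/(1-t)^6$. The alternating sum of the Hilbert series of the modules $\Ext^i_R(R/J,R)$, computed from $F_\bullet^*$, is $P(t^{-1})/(1-t)^6$. With $e=e(R/J)$ and $\chi=\chi(R/J)$ we have, modulo $(1-t)^4$,
\begin{align*}
P(t)&\equiv e(1-t)^2+(\chi-e)(1-t)^3,\\
P(t^{-1})&\equiv e(1-t)^2+(3e-\chi)(1-t)^3,
\end{align*}
and the formulas follow.

(b) Let $Z$ and $E$ be the kernel and the cokernel of $F_2^*\to F_3^*$. Free modules have depth six, so $H^2(Z)\cong H^0(E)$. The exact sequences $0\to F_0^*\to F_1^*\to Z\to\omega_J\to 0$ and $0\to Q_J\to E\to F_4^*$ give $H^2(Z)\cong H^2(\omega_J)$ and $H^0(E)\cong H^0(Q_J)$.
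\end{proof}

\begin{lem}\label{link}
Put $e=e(R/I)$. Then $e(R/L)=d^2-e>0$, and:
\begin{itemize}
\item[(a)] up to shifts, $H^0(R/I)\cong H^1(R/L)\cong H^2(\omega_I)$;
\item[(b)] if $d=3$, then $2\chi(R/I^{un})\leq 27-5e$ and $2\chi(R/L)\leq 9-e$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $B=R/(f_1,f_2)$ has depth four, and $L/(f_1,f_2)\cong\Hom_R(R/I,B)\cong\omega_I(-2d)$. So there are exact sequences
\begin{gather*}
0\lra (R/L)(-d)\stackrel{f_3}{\lra} B\lra R/I\lra 0,\\
0\lra \omega_I(-2d)\lra B\lra R/L\lra 0,
\end{gather*}
which give the value of $e(R/L)$ and part (a). Let $d=3$ and $\chi=\chi(R/I^{un})$. The second sequence and Lemma~\ref{dual}(a) yield
\[\chi(R/L)=-9-(4e-\chi-6e)=\chi+2e-9.\]
As $I^{un}/I$ has codimension at least three, the first sequence yields
\[\chi\leq\chi(R/I)=-9-\chi(R/L)+3(9-e)=27-5e-\chi.\]
These two formulas prove (b).
\end{proof}

The next lemma describes the effect of adding one copy of a linear space.

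\begin{lem}\label{step}
Let $J\subseteq J'$ be unmixed ideals with $e(R/J)=e(R/J')+1$.
\begin{itemize}
\item[(a)] There are a linear prime $\p$, an ideal $\fa$ of $S=R/\p$ lying in no proper principal ideal, and an integer $a$, such that $J'/J\cong\fa(a)$. We have $\chi(R/J)=\chi(R/J')+a+1$, and there is an exact sequence
\[0\lra\omega_{J'}\lra\omega_J\lra S(2-a)\lra Q_{J'}.\]
\item[(b)] If $J'$ is tame, then $H^2(\omega_J)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The submodule $J'/J$ of $R/J$ has multiplicity one. So it has a single associated prime $\p$, this prime is linear, and $(J'/J)_\p$ has length one. Hence $J'/J$ is a torsion-free module of rank one over the factorial ring $S$, and it has the stated form. The $R$-module $S/\fa$ has codimension at least four. Therefore $\chi(J'/J)=\chi(S(a))=a+1$ and $\Ext^2_R(J'/J,R)\cong\Ext^2_R(S(a),R)\cong S(2-a)$. Now apply $\Hom_R(-,R)$ to $0\to J'/J\to R/J\to R/J'\to 0$.

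(b) We have $H^2(\omega_{J'})=0$ by Lemma~\ref{dual}(b). The image $W$ of $S(2-a)$ in $Q_{J'}$ is zero or a principal ideal in a polynomial ring in two variables, so $H^1(W)=0$. Remark~\ref{obs}(c) applies.
\end{proof}

\begin{lem}\label{lines}
If $J$ is a skew unmixed ideal whose minimal primes are all linear, then $\chi(R/J)\geq e(R/J)$.
\end{lem}

\begin{proof}
Two distinct minimal primes of $J$ have no linear form $\ell$ in common, for otherwise their intersection would be of the form $(\ell,yz)$. Their sum thus has height four, so $\chi$, like $e$, is additive over the primary components of $J$. These are skew, so we may assume that $J$ is primary to $\p=(x,y)$, and that $e=e(R/J)\geq 2$.

Since $\p^2\subseteq(x,y^2)$, we have $J\not\subseteq\p^2$, and $(R/J)_\p$ is a quotient of a discrete valuation ring. So the ideals $J_i=(J+\p^i)^{un}$ form a chain $\p=J_1\supseteq\cdots\supseteq J_e=J$ with $e(R/J_i)=i$. Write $J_i/J_{i+1}\cong\fa_i(a_i)$ as in Lemma~\ref{step}(a), with $S=R/\p$. Then $\chi(R/J)=e+a_1+\cdots+a_{e-1}$.

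If $a_1<0$, the degree one part of $\p/J_2$ has dimension at most one. Then $J_2$ contains a linear form, and $J$ is not skew by Remark~\ref{obs}(a). Hence $a_1\geq 0$. For $i<e$, multiplication defines a map $(J_1/J_2)^{\otimes i}\to J_i/J_{i+1}$, which is surjective locally at $\p$. It induces a nonzero graded map $\fa_1^i(ia_1)\to S(a_i)$. Since $\Hom_S(\fa_1^i,S)=S$, we get $a_i\geq ia_1\geq 0$.
\end{proof}

\section{The cases $e(R/I)\leq 3$}

\begin{prop}\label{e3}
If $e(R/I)\leq 3$, then $H^0(R/I)=0$.
\end{prop}

This follows from Lemma~\ref{link}(a) and part (c) of the next proposition. In later sections the proposition will be applied to ideals derived from $I$.

\begin{prop}\label{low}
Let $J$ be an unmixed ideal with $e=e(R/J)\leq 3$.
\begin{itemize}
\item[(a)] If $e\leq 2$ or $\chi(R/J)\leq 2$, then $\omega_J$ is Cohen-Macaulay and has at most two generators.
\item[(b)] If $\chi(R/J)\leq 1$, then $R/J$ is Cohen-Macaulay.
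\item[(c)] If $J=K^{un}$ for an ideal $K$ generated in degrees at most three, then $H^2(\omega_J)=0$.
\end{itemize}
\end{prop}

\begin{proof}
If $J$ contains a linear form or is prime, all the conclusions hold by Remark~\ref{obs}(a) and Theorem~\ref{classical}(a). Assume that neither is the case.

\medskip
\noindent\underline{Case 1: $e=2$, or $J$ is not skew.}
Here $J$ lies in a complete intersection $J'=(\ell,p)$ with $\deg\ell=1$ and $\deg p=e-1$; when $e=2$ we take a minimal prime of $J$. Since $Q_{J'}=0$, Lemma~\ref{step}(a) exhibits $\omega_J$ as an extension of two cyclic Cohen-Macaulay modules of dimension four. This gives (a) and (c).

In the notation of that lemma, $\chi(R/J)=a+2$. If this is at most $1$, the class of $\ell$ in $J'/J$ is a nonzero element of $\fa$ of degree $a+1\leq 0$. Then $\fa=S$, so $J'/J$ and $R/J'$ are both Cohen-Macaulay, and (b) follows.

\medskip
\noindent\underline{Case 2: $e=3$ and $J$ is skew.}
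The minimal primes of $J$ are linear by Theorem~\ref{classical}(a). Hence $\chi(R/J)\geq 3$ by Lemma~\ref{lines}, and only (c) has to be proved. Let $\p=(x,y)$ be a minimal prime of $J$. Put $J'=\p\cap\p'$ if $J$ has another minimal prime $\p'$, and $J'=(J+\p^2)^{un}$ otherwise. As in the proof of Lemma~\ref{lines}, $e(R/J')=2$ and $J'$ contains no linear form.

Apply Lemma~\ref{step}(a) to $J'\subseteq\p$. Up to a shift, $\p/J'$ is an ideal $(\alpha,\beta)\subseteq S$, where the images $\alpha,\beta$ of $x,y$ are coprime forms of some degree $n\geq 1$. Since $R/\p$ and $S$ have projective dimension two, we get, up to shifts,
\[Q_{J'}\cong\Ext^3_R(\p/J',R)\cong\Ext^4_R(S/(\alpha,\beta),R)\cong S/(\alpha,\beta).\]
If $n=1$, then $J'$ is tame, and Lemma~\ref{step}(b) gives $H^2(\omega_J)=0$. This covers $J'=\p\cap\p'$, because then $\p/J'\cong(\p+\p')/\p'$.

It remains to consider a $\p$-primary $J$ with $n\geq 2$; here $S=R/\p$. As $J\not\subseteq\p^2$, some generator $f=xF+yG$ of $K$ of degree at most three lies outside $\p^2$. In $S$ we have $\alpha F+\beta G=0$, so $(F,G)$ is a nonzero multiple of $(\beta,-\alpha)$ modulo $\p$. Comparing degrees, we see that $n=2$ and that the multiplier is a scalar. Thus $x,y,F,G$ is a regular sequence.

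We finish by passing to a subring, a device used in \cite{AH1,MM2}. The ring $A=k[x,y,F,G]$ is a polynomial ring over which $R$ is free. Let $\fb=(x,y)^3+(f)\subseteq A$. Since $R_\p/(f)$ is a discrete valuation ring and $e=3$, we have $J=(\fb R)^{un}$, so $\omega_J\cong\Ext^2_A(A/\fb,A)\otimes_AR$. The first factor is the canonical module of a ring of dimension two. It satisfies Serre's condition $(S_2)$, as canonical modules do, so it is Cohen-Macaulay. Hence $\pd\omega_J=2$ and $H^2(\omega_J)=0$.
\end{proof}

\section{The cases $e(R/I)\geq 6$}

\begin{prop}\label{e6}
If $e(R/I)\geq 6$, then $H^0(R/I)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{link}, $e(R/L)\leq 3$ and $2\chi(R/L)\leq 3$. So $R/L$ is Cohen-Macaulay by Proposition~\ref{low}(b), and Lemma~\ref{link}(a) applies.
\end{proof}

\section{The cases $e(R/I)=4$ and $e(R/I)=5$}

Throughout this section $e=e(R/I)$ is $4$ or $5$, so $d=3$.

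\begin{prop}\label{e45}
If $e(R/I)$ is $4$ or $5$, then $H^0(R/I)=0$.
\end{prop}

By Lemma~\ref{link}(a) we must show that $H^2(\omega_I)=0$. This is done in Propositions~\ref{notskew} and~\ref{skew}.

\subsection{Ideals that are not skew}

\begin{prop}\label{notskew}
If $I$ is not skew, then $H^2(\omega_I)=0$.
\end{prop}

\begin{proof}
There is a linear form $\ell$ such that the greatest common divisor $p$ of $f_1,f_2,f_3$ modulo $\ell$ has degree $\delta\in\{2,3\}$. Write $f_i\equiv pg_i$ modulo $\ell$, and set $T=R/(\ell,g_1,g_2,g_3)$. If $\delta=3$, then $T=0$. If $\delta=2$, the $g_i$ are linear forms without a common factor modulo $\ell$, so $T$ is a polynomial ring in two or three variables. The sequence
\[0\lra T(-\delta)\lra R/(I,\ell)\lra R/(\ell,p)\lra 0\]
shows that $\omega_{(I,\ell)}\cong\omega_{(\ell,p)}$. It also shows that $Q_{(I,\ell)}$ is a shift of $T$ if $\dim T=3$, and is zero otherwise.

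Let $K=I:\ell$. From $0\to(R/K)(-1)\to R/I\to R/(I,\ell)\to 0$ we obtain $e(R/K)=e-\delta\in\{1,2,3\}$ and an exact sequence
\begin{equation}\label{res}
0\lra\omega_{(\ell,p)}\lra\omega_I\lra\omega_K(1)\lra W\lra 0,\qquad W\subseteq Q_{(I,\ell)}.
\end{equation}
By Remark~\ref{obs}(c), it is enough to show that $H^2(\omega_K)=0$ and $H^1(W)=0$.

The ideal $K$ is generated by $I$ and the forms $(s_1f_1+s_2f_2+s_3f_3)/\ell$, where $(s_1,s_2,s_3)$ runs through lifts of generating syzygies of $g_1,g_2,g_3$ over $R/(\ell)$. The $g_i$ are constants or linear forms, so we may take $\deg s_i\leq 1$. Thus $K$ is generated in degrees at most three, and $H^2(\omega_K)=0$ by Proposition~\ref{low}(c).

Suppose that $W\neq 0$. Then $\delta=2$, $\dim T=3$, and $W$ is a shift of a nonzero ideal of $T$, so $\chi(W)=1$. If $e=4$, then $e(R/K)=2$. If $e=5$, we apply $\chi$ to \eqref{res} and use Lemma~\ref{dual}(a) to get
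\[20-\chi(R/I^{un})=7+\big(12-\chi(R/K^{un})+3\big)-1.\]
Hence $\chi(R/K^{un})=\chi(R/I^{un})+1\leq 2$ by Lemma~\ref{link}(b). In both cases $\omega_K$ has at most two generators by Proposition~\ref{low}(a), and so does $W$. An ideal of $T$ with at most two generators has projective dimension at most one over $T$, hence depth at least two. Therefore $H^1(W)=0$.
\end{proof}

\subsection{Skew ideals}

\begin{prop}\label{skew}
If $I$ is skew, then $H^2(\omega_I)=0$.
\end{prop}

We will reduce this to a statement about radical ideals, which we read off from their curve sections.

\begin{lem}\label{curve}
Let $C\subseteq\PP^3$ be a reduced connected curve of degree $c\in\{4,5\}$ with a nonplanar irreducible component. If $c=5$, assume that $C$ is irreducible and that the cubics containing $C$ have only finitely many common zeros outside $C$. If $C$ is not arithmetically Cohen-Macaulay, then $\bigoplus_jH^1(\cI_C(j))$ has length one, and the minimal free resolution of $I_C$ over the coordinate ring $A$ of $\PP^3$ has the form
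\[0\lra A(-5)\lra A(-4)^c\lra A(-2)^{5-c}\oplus A(-3)^{2c-5}\lra I_C\lra 0.\]
\end{lem}

\begin{proof}
In this proof $H^i$ is sheaf cohomology. If $c=5$, no line meets $C$ in a scheme of length four or more, since such a line would lie on every cubic containing $C$.

Let $\Sigma\subseteq\PP^2$ be a general plane section of $C$, and consider the sequences
\[0\lra\cI_C(j-1)\lra\cI_C(j)\lra\cI_\Sigma(j)\lra 0.\]
As $C$ is reduced and connected, $H^1(\cI_C(j))=0$ for $j\leq 0$. A line containing $\Sigma$ would therefore lift to a plane containing $C$. So $\Sigma$ consists of $c$ points spanning $\PP^2$, and no four of them are collinear. Such points impose independent conditions on conics. Thus $h^1(\cI_\Sigma(1))=c-3$, and $H^1(\cI_\Sigma(j))=0$ for $j\geq 2$. The long exact sequences and Serre vanishing now give:
\begin{itemize}
\item[(i)] $H^2(\cI_C(j))=0$ for $j\geq 1$;
\item[(ii)] $H^1(\cI_C(j-1))\to H^1(\cI_C(j))$ is surjective for $j\geq 2$;
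\item[(iii)] $h^1(\cI_C(1))=c-3-g$, where $g=h^2(\cI_C)=h^1(\cO_C)$.
\end{itemize}

If $c=5$, then $g\geq 1$. Otherwise $C\cong\PP^1$, with coordinates $s,t$, and the map $A_1\otimes H^0(\cO_{\PP^1}(1))\to H^0(\cO_{\PP^1}(6))$ has a kernel because $8>7$. So there are linear forms $x,y$, not both zero, with $sx+ty=0$ on $C$. They restrict to $tu$ and $-su$ for a nonzero binary quartic $u$. Then the line $x=y=0$ meets $C$ in a scheme of length four, a contradiction.

Hence $h^1(\cI_C(1))\leq 1$ for both values of $c$. Since $C$ is not arithmetically Cohen-Macaulay, (ii) forces $h^1(\cI_C(1))=1$, and so $g=c-4$. Moreover $h^0(\cI_C(2))\leq 5-c$. Indeed, every quadric containing $C$ is irreducible. For $c=4$, two of them would make $C$ a complete intersection. For $c=5$, one of them and a suitable cubic would link $C$ to a line, contrary to Theorem~\ref{classical}(c). As $h^0(\cI_\Sigma(2))=6-c$, the connecting map $H^0(\cI_\Sigma(2))\to H^1(\cI_C(1))$ is nonzero, hence onto. By (ii), $H^1(\cI_C(j))=0$ for $j\geq 2$. This proves the first assertion.

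With (i), it also shows that $I_C$ is $3$-regular and that $A/I_C$ has Hilbert function $cj+5-c$ for $j\geq 2$. The Hilbert series of $A/I_C$ is therefore
\[\frac{1-(5-c)t^2-(2c-5)t^3+ct^4-t^5}{(1-t)^4}.\]
The ideal $I_C$ is saturated and contains no linear form and at most one quadric. So the only Betti numbers $\beta_{i,j}$ of $A/I_C$ with $i>0$ that can be nonzero are $\beta_{1,2}$, $\beta_{1,3}$, $\beta_{2,4}$ and $\beta_{3,5}$, and the Hilbert series determines them.
\end{proof}

\begin{lem}\label{lift}
Let $J\subseteq R$ be a radical unmixed ideal, and suppose that the curve $C$ it defines in a general $\PP^3$ satisfies the hypotheses in the first two sentences of Lemma~\ref{curve}. Then $H^2(\omega_J)=0$. If $c=4$, then $J$ is tame.
\end{lem}

\begin{proof}
By Lemma~\ref{dual}(b) we may assume that $Q_J\neq 0$. Let $D=R/J$ and let $x,y$ be general linear forms. Let $D'$ be the homogeneous coordinate ring of the section by $x=0$, and $D''$ that of the section $C$ by $x=y=0$. They are the quotients of $D/xD$ and $D'/yD'$ by their submodules $H^0$. So for $i\geq 1$ we have exact sequences, with shifts omitted,
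\begin{gather*}
H^i(D)\stackrel{x}{\to}H^i(D)\to H^i(D')\to H^{i+1}(D)\stackrel{x}{\to}H^{i+1}(D),\\
H^i(D')\stackrel{y}{\to}H^i(D')\to H^i(D'')\to H^{i+1}(D')\stackrel{y}{\to}H^{i+1}(D').
\end{gather*}
The schemes defined by $D$ and $D'$ are reduced and have no isolated points, so $H^1(D)$ and $H^1(D')$ vanish in negative degrees.

By local duality $H^3(D)\neq 0$. A linear form never acts injectively on a nonzero local cohomology module. Hence $H^2(D')\neq 0$, and then $H^1(D'')\to H^2(D')$ is nonzero. By Lemma~\ref{curve}, $H^1(D'')$ has length one, so this map is injective. Thus $y$ acts surjectively on $H^1(D')$, which forces $H^1(D')=0$. In turn $x$ acts surjectively on $H^1(D)$, so $H^1(D)=0$.

It follows that $D/xD=D'$ and $D'/yD'=D''$. So $x,y$ is a regular sequence on $D$, and $D$ has the same graded Betti numbers as $D''$. By Lemma~\ref{curve}, $Q_J$ is the cokernel of a map $R(4)^c\to R(5)$. Up to a shift, it is thus the quotient of $R$ by $c$ linear forms. As $c<6$, we get $H^0(Q_J)=0$, that is, $H^2(\omega_J)=0$. If $c=4$, the four forms are independent by Lemma~\ref{dual}(a).
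\end{proof}

\begin{proof}[Proof of Proposition~\ref{skew}]
Let $J=I^{un}$. If all minimal primes of $J$ were linear, Lemmas~\ref{lines} and~\ref{link}(b) would give $2e\leq 27-5e$, which is false for $e\geq 4$. So $J$ has a minimal prime $\q$ that is not linear. Since $J$ is skew, $\q$ contains no linear form, and $c=e(R/\q)\geq 3$. By Theorem~\ref{classical}(b), the curve $C$ that $\q$ defines in a general $\PP^3$ is reduced, irreducible and nonplanar. In particular $\q$ is tame if $c\leq 4$, by Theorem~\ref{classical}(a) and Lemma~\ref{lift}.

\medskip
\noindent\underline{Case 1: $c=e$.}
Then $J=\q$. The other components of $V(I)$ have codimension at least three, so in a general $\PP^3$ the cubics $f_1,f_2,f_3$ have finitely many common zeros outside $C$. Lemma~\ref{lift} gives $H^2(\omega_J)=0$.

\medskip
\noindent\underline{Case 2: $c=e-1$.}
Apply Lemma~\ref{step}(b) with $J'=\q$.

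\medskip
\noindent\underline{Case 3: $c=3$ and $e=5$.}
Then $J=\q\cap J''$, where $J''$ is unmixed of multiplicity two and its minimal primes are linear. Suppose that one of them, $\p$, has $\h(\q+\p)=3$. Then $J'=\q\cap\p$ defines in a general $\PP^3$ a reduced connected quartic containing $C$. So $J'$ is tame by Lemma~\ref{lift}, and Lemma~\ref{step}(b) applies. If there is no such $\p$, then $\h(\q+J'')\geq 4$, and the sequence
\[0\lra R/J\lra R/\q\oplus R/J''\lra R/(\q+J'')\lra 0\]
gives $\omega_J\cong\omega_\q\oplus\omega_{J''}$. Both summands are Cohen-Macaulay, by Theorem~\ref{classical}(a) and Proposition~\ref{low}(a).
\end{proof}

All rows of Table~\ref{cases} are now established, and the Main Theorem follows from Lemma~\ref{six}.

\end{document}
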